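# Spectrally stable 3D embedded solitons in Bose–Einstein condensates, with and without topological charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** An embedded soliton stays localized although its frequency belongs to the continuous spectrum of linear waves. Stable three-dimensional (3D) examples have been computed for a repulsive condensate in a one-dimensional optical lattice, at one set of lattice parameters, and their stability has been attributed to a vortex. In this work we prove that sufficiently deep lattices support continuous families of embedded solitons that are spectrally stable against all 3D perturbations. For ratios of trap frequencies outside a discrete set, stable vortex solitons fill every axial excited band above their existence threshold, however strong the nonlinearity. We also obtain stable embedded solitons with no topological charge, which persist in waveguides with no rotational symmetry.

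---

A soliton whose frequency enters a band of linear waves normally acquires a nondecaying tail. The exceptions are called embedded solitons, and the first examples studied in optics were only semistable [1]. Symmetry offers a more robust mechanism. Yang [2] computed stable 2D families lying in bands of the opposite parity, and reflection-protected nonlinear bound states have recently been constructed for a Helmholtz problem [3].

In Bose–Einstein condensates (BECs), 3D solitons with chemical potentials inside linear bands were noticed in Ref. [4]. The closest work to ours is that of Delgado and Muñoz Mateo [5]. For a lattice 15 recoil energies deep, they found numerically that unit-charge vortex solitons are stable in the $(2,0,0)$ band and in the narrow replicas of the lowest band. The vortex-free solitons that they found in the $(2,\pm1,0)$ band were not fully stable. They accordingly ascribed existence to rotational symmetry and full stability to topological charge. We know of no proof of stability for embedded solitons in this model.

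The difficulty is that these solitons are not energy minimizers. Their Bogoliubov spectrum contains continua of negative energy, which can resonate with modes of positive energy and cause oscillatory instabilities [6]. Continua of opposite energy can even overlap each other.

In this work we reduce stability in a deep lattice to a finite nonresonance condition on a single well, which allows such overlaps. We then verify the condition analytically. This proves the stability of both kinds of vortex solitons found in Ref. [5], in the deep-lattice regime, and extends it to infinitely many bands. It also shows that neither a topological charge nor rotational symmetry is necessary.

## Model

In transverse oscillator units, with the interaction constant absorbed into $\psi$, the Gross–Pitaevskii equation is

$$i\partial_t\psi=(H_h+|\psi|^2)\psi,\qquad H_h=-\tfrac12\nabla^2+\tfrac12(x^2+\gamma^2y^2)+V_h(z),\qquad V_h=\frac{\kappa^2}{2h^2}\sin^2hz. \tag{1}$$

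The lattice has period $d=\pi/h$ and depth $s=\kappa^2/h^4$ in recoil units. The parameter $\kappa$ is the ratio of the axial frequency of a well to the transverse frequency, and $\gamma\ge1$ is the ellipticity. Reference [5] has $\gamma=1$ and $\kappa\approx5.8$. We fix $\kappa$ and $\gamma$ and take $s$ large, that is, $h$ small.

Let $H_0$ be the single-well Hamiltonian, with $V_0=\kappa^2z^2/2\ge V_h$. The $n$th band of $-\frac12\partial_z^2+V_h$ is an interval of positive length that shrinks to $(n-\frac12)\kappa$ as $h\to0$ [7]. Thus the 3D bands converge to the levels of $H_0$ in each transverse symmetry sector. For $\gamma=1$, the band $(n,m,n_r)$ with angular momentum $m$ and radial quantum number $n_r$ converges to $1+|m|+2n_r+(n-\frac12)\kappa$.

We seek solutions $e^{-i\mu t}\phi$ in one of two symmetry classes $X$:

- **Charge one** ($\gamma=1$): $\phi=f(r,z)e^{i\theta}$.
- **Charge zero** ($\gamma\ge1$): $\phi=f(x,y,z)$, even in $x$ and in $y$.

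The profile $f$ is real. A soliton is *spectrally stable* if its Bogoliubov spectrum, for perturbations of arbitrary symmetry, is real. We treat three cases.

| Case | Charge | Host band | $\mu_0$ | Range of $\kappa$ |
|---|---|---|---|---|
| (a) | 1 | $(n,0,0)$, any $n\ge2$ | $1+(n-\frac12)\kappa$ | $\kappa>\frac1{n-1}$, $\kappa\notin\mathcal E_n$ |
| (b) | 1 | $(1,\pm2,0)$ and $(1,0,1)$ | $3+\kappa/2$ | $\kappa\ge2$ |
| (c) | 0 | lowest band odd in $x$ | $(3+\gamma+\kappa)/2$ | $\kappa\ge2$ |

**Theorem 1.** *There are sets $\mathcal E_n$, finite in every bounded interval, for which the following holds. In each of the cases (a)–(c) there exist $\varepsilon>0$ and $s_0$ such that, for all $s>s_0$, Eq. (1) has a continuous family of solitons in $X$ parametrized by $|\mu-\mu_0|<\varepsilon$. This interval contains the entire host band, and every soliton in the family is spectrally stable.*

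We construct the solitons by continuation from one well, as in the anticontinuum method [8]. Let $e_*$ be the lowest level of $H_0$ in $X$, and suppose that $\delta=\mu_0-e_*>0$. We use the following standard facts about the single well (see Ref. [9]).

The functional $\langle\phi,(H_0-\mu_0)\phi\rangle+\frac12\int|\phi|^4$ is strictly convex in the density. It has a unique minimizer $\phi_0\in X$ with positive profile $f$, and $\phi_0$ is smooth and rapidly decreasing. On $X$,

$$L_-=H_0-\mu_0+f^2\ge0,\qquad \ker L_-=\operatorname{span}\{f\},\qquad L_+=L_-+2f^2>0. \tag{2}$$

By the implicit function theorem, $f$ is analytic in $(\kappa,\mu_0)$ with values in the domain of $H_0$, which embeds in $L^\infty$. Bifurcation from the normalized linear ground state $g\in X$ gives

$$f^2=\delta\,g^2\Big/\!\int g^4+O(\delta^2)\qquad(\delta\to0). \tag{3}$$

Below, limits are taken as $(h,\mu)\to(0,\mu_0)$, along subsequences when necessary. Constants $C,c>0$ are uniform in this limit, and $\|\cdot\|$ is the $L^2$ norm.

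We shall twice split a function into central and outer parts. Take smooth functions $\chi,\eta$ of $hz$ with $\chi^2+\eta^2=1$, such that $\chi=1$ for $|hz|\le\pi/4$ and $\chi=0$ for $|hz|\ge\pi/2$. If $\|w_h\|=1$ and $\langle w_h,H_hw_h\rangle\le C$, then:

- **(S1)** $\chi w_h$ converges in $L^2$ to the local limit $w_0$ of $w_h$. This follows by compactness, since $V_h\ge cz^2$ on the support of $\chi$.
- **(S2)** $\|[H_h,\eta]w_h\|\to0$, and $\eta f^2\to0$ uniformly.

Define the tunneling action $\Phi(z)=\int_0^{|z|}\sqrt{2V_h}$. Since $\Phi\ge c|z|\min(|z|,1/h)$, for every fixed $A$ and all small $h$ we have

$$A|z|\le\tfrac12\Phi(z)+C_A. \tag{4}$$

**Lemma 1.** *Suppose that $\mu_0>e_*$ is not a level of $H_0$ in $X$. For $(h,\mu)$ near $(0,\mu_0)$ there is a stationary solution $\phi_h\in X$, analytic in $\mu$, whose profile $f_h$ tends to $f$ in $L^2\cap L^\infty$. For every fixed $A$ and all small $h$,*

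$$|\phi_h|^2e^{\Phi(z)+A|z|}\le Ce^{-|z|}. \tag{5}$$

*Proof.* The distance from $\mu$ to the spectrum of $H_h$ in $X$ is at least $c$. We claim that $H_h-\mu+3f^2$ has a uniformly bounded inverse on $X$. Otherwise it maps some unit vectors $w_h$ to a null sequence. By (S1), $\chi w_h$ tends to an element of $\ker L_+=\{0\}$. By (S2), $(H_h-\mu)\eta w_h\to0$, so $\eta w_h\to0$ too. This is a contradiction.

The norm $\|(H_h+1)\,\cdot\|$ controls the $L^\infty$ norm uniformly in $h$, because the potential is nonnegative. The residual of $f$ in the stationary equation is $(V_h-V_0+\mu_0-\mu)f$, which tends to zero in $L^2$. The contraction principle in this norm therefore yields $f_h$.

For the decay we use an Agmon estimate [10]. Let $\Psi$ be even with $\Psi(0)=0$. For $z>0$, set $\Psi'=0$ within distance $R$ of the wells $d\mathbb Z$, and $\Psi'=\frac34\sqrt{2V_h}$ elsewhere. Truncate $\Psi$ at an arbitrary height and put $\xi=e^\Psi\phi_h$. Testing the stationary equation with $e^{2\Psi}\phi_h$ gives

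$$\|\nabla\xi\|^2+\int V_h|\xi|^2\le C\|\xi\|^2,$$

with $C$ independent of $R$ and of the truncation. Hence the part of $\xi$ farther than $R/2$ from all wells has norm at most $C\|\xi\|/R$.

Let $\vartheta(z)$ be a cutoff equal to one within $R/2$ of the noncentral wells and supported within $R$ of them. There $\Psi$ is locally constant, so

$$(H_h-\mu)\vartheta\xi=[H_h,\vartheta]\xi-f_h^2\vartheta\xi .$$

The spectral gap in $X$ gives $\|\vartheta\xi\|\le(C/R+o(1))\|\xi\|$. In the central well $\xi=\phi_h$. Fixing $R$ large, we obtain $\|\xi\|\le C$, and the truncation can be removed.

Now $\Psi\ge\frac34\Phi-C(1+|z|)$, and $\Phi$ varies by at most $C(1+|z|)$ over a unit ball. Since $-\nabla^2|\phi_h|\le2\mu|\phi_h|$, the local maximum estimate for subsolutions gives $|\phi_h|\le Ce^{-3\Phi/4+C|z|}$. Together with (4), this proves (5). ∎

A band of a different symmetry that converges to $\mu_0$ places no restriction on this construction. For small $h$ it lies inside the existence interval, so the family passes through it.

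## Stability

Perturbations $ue^{-i\lambda t}+\bar ve^{i\bar\lambda t}$ of the soliton obey the Bogoliubov–de Gennes equations

$$\mathcal L_hw=\lambda\sigma w,\qquad w=\begin{pmatrix}u\\v\end{pmatrix},\qquad 
\mathcal L_h=\begin{pmatrix}H_h-\mu+2|\phi_h|^2&\phi_h^2\\ \bar\phi_h^2&H_h-\mu+2|\phi_h|^2\end{pmatrix}, \tag{6}$$

where $\sigma=\operatorname{diag}(1,-1)$. The operator $\sigma\mathcal L_h$ is a bounded, relatively compact perturbation of the self-adjoint operator $\sigma(H_h-\mu)$. Its nonreal spectrum therefore consists of eigenvalues. We write $\mathcal L$ for the single-well operator built from $H_0,\mu_0,\phi_0$.

Equation (6) separates into *channels*.

- For charge zero there are four channels, given by the parities in $x$ and $y$.
- For charge one, channel $l$ has $u\propto e^{i(l+1)\theta}$ and $v\propto e^{i(l-1)\theta}$. The symmetry $(u,v,\lambda)\mapsto(\bar v,\bar u,-\bar\lambda)$ allows us to take $l\ge0$.

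We call the even–even channel, or the channel $l=0$, *basic*. With the angular factors removed, the charge-one operator is

$$\mathcal L=\begin{pmatrix}A_{l+1}&0\\0&A_{|l-1|}\end{pmatrix}+f^2\begin{pmatrix}1&1\\1&1\end{pmatrix}, \tag{7}$$

where $A_k$ is $H_0-\mu_0+f^2$ at angular momentum $k$. Assign to each channel a number $\lambda_c$, equal to $1$ for $l=1$ and to $0$ in every other channel.

We first record the weakly nonlinear limit for charge one. At $\delta=0$, the operator $\mathcal L-\lambda_c\sigma$ is nonnegative. For $l=0,1,2$ its kernel is spanned by the normalized Gaussians $g_k\propto r^ke^{-(r^2+\kappa z^2)/2}$, and the rest of its spectrum is at least $\min(2,\kappa)$. The integrals $\int g_1^2g_0^2$, $\int g_1^2g_2^2$ and $\int g_1^2g_0g_2$ equal $1$, $3/4$ and $1/\sqrt2$ times $\int g_1^4$. By (3), the small eigenvalues of $\mathcal L-(\lambda_c+t\delta)\sigma$ are those of $\delta M_l(t)$ up to $O(\delta^2)$, where

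$$M_0=\begin{pmatrix}1-t&1\\1&1+t\end{pmatrix},\qquad M_1=\begin{pmatrix}\frac12-t&\frac1{\sqrt2}\\\frac1{\sqrt2}&1+t\end{pmatrix},\qquad M_2=1+t. \tag{8}$$

The next lemma uses the comparison of angular channels familiar from Ginzburg–Landau vortices [11], with the center-of-mass (Kohn) mode [12] in place of the translation mode. The corresponding stability of a trapped 2D vortex was established numerically in Ref. [13].

**Lemma 2.** *For every $\delta>0$ and in every channel, $\mathcal L-\lambda_c\sigma\ge0$. Its kernel is trivial, with two exceptions. In the basic channel it is spanned by $(f,-f)$. For $l=1$ it is spanned by a vector $K$ with $\langle K,\sigma K\rangle>0$.*

*Proof.* For charge zero, positivity of $f$ gives $H_0-\mu_0+f^2\ge0$ on all of $L^2$, with kernel spanned by $f$. Also $\mathcal L$ has the form (7) with this operator on the diagonal. The claim follows. For charge one and $l\ne1$, it follows from (7), because $A_1\ge0$ has kernel spanned by $f$ and $A_k>0$ for $k\ge2$.

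For $l=1$, put $\zeta=x+iy$ and $D=\partial_x+i\partial_y$. Then $[H_0,\zeta]=-D$ and $[H_0,D]=-\zeta$. Applying these identities to the stationary equation shows that $\big((\zeta-D)\phi_0,\,-(\zeta+D)\bar\phi_0\big)$ is annihilated by $\mathcal L-\sigma$. Its radial form is

$$K=\big(rf+f/r-f_r,\ -(rf+f/r+f_r)\big),$$

and integration by parts gives $\langle K,\sigma K\rangle=4\|f\|^2>0$.

Changing the sign of $v$ makes the off-diagonal entries of (7) negative. By the Perron–Frobenius principle, the lowest eigenvalue of $\mathcal L-\sigma$ is simple. Fix $\kappa$ and consider the set of $\delta>0$ for which this eigenvalue is zero.

The set is closed by continuity. It is open because zero is always an eigenvalue and the second eigenvalue stays positive nearby. It contains all small $\delta$, since $M_1(0)$ has eigenvalues $0$ and $3/2$. Hence it is all of $(0,\infty)$. ∎

If $\mathcal Lw=\lambda\sigma w$, then $(\lambda-\lambda_c)\langle w,\sigma w\rangle=\langle w,(\mathcal L-\lambda_c\sigma)w\rangle$. The right side is positive unless $\lambda=\lambda_c$. Thus all single-well frequencies are real, and their Krein signatures are

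$$\operatorname{sign}\langle w,\sigma w\rangle=\operatorname{sign}(\lambda-\lambda_c)\qquad(\lambda\ne\lambda_c). \tag{9}$$

The empty wells contribute continuous spectrum. In a given channel it concentrates at the *$u$-levels* $e-\mu_0$ and the *$v$-levels* $\mu_0-e$, where $e$ runs over the levels of $H_0$ with the symmetry of $u$ or of $v$, respectively. We call a $u$-level *anomalous* if it is at most $\lambda_c$, and a $v$-level anomalous if it is at least $\lambda_c$. There are finitely many anomalous levels over all channels.

**Theorem 2.** *Let $\mu_0>e_*$. Suppose that no anomalous level is a single-well frequency in its own channel. Then Lemma 1 applies, and $\phi_h$ is spectrally stable for all $(h,\mu)$ near $(0,\mu_0)$ with $h>0$.*

The hypothesis allows $u$-levels and $v$-levels to coincide, as they do in cases (b) and (c). Krein signatures give no information at such points. We handle them with the following lemma, which is in the spirit of the uniform resolvent bounds of Pelinovsky and Sakovich for the discrete equation [14].

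**Lemma 3.** *If nonreal eigenvalues $\lambda_h$ of Eq. (6) in a fixed channel converge to $\lambda_0$, then $\lambda_0$ is a single-well frequency in that channel.*

*Proof.* We begin with a one-dimensional estimate. Let $E$ be nonreal with $|E|\le C$, and let $Y$ be a bounded solution of $-\frac12Y''+(V_h-E)Y=F$. We claim that

$$\sup|Y|\le C\Big(|Y(0)|+|Y'(0)|+\int e^{\Phi(z)+C_1|z|}|F(z)|\,dz\Big), \tag{10}$$

with constants independent of $h$ and of $\operatorname{Im}E$. By symmetry it suffices to consider $z\ge0$.

Since $E$ is nonreal, the homogeneous equation has a Floquet solution with $p(z+d)=\rho\,p(z)$ and $|\rho|<1$. Normalize it by $|p(0)|^2+|p'(0)|^2=1$. Fix $R$ so that $V_h\ge|E|$ on $[R,d-R]$. On this interval $|p|^2$ is convex, because

$$(|p|^2)''=2|p'|^2+4(V_h-\operatorname{Re}E)|p|^2 .$$

On $[d-R,d]$ we have $|p(z)|\le|p(z-d)|$. Consequently

$$\sup_{z\ge0}|p|\le\sup_{|z|\le R}|p|\le C .$$

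Let $q$ be the homogeneous solution with $q(0)=-\overline{p'(0)}$ and $q'(0)=\overline{p(0)}$, so that $pq'-p'q=1$. Put $k=\sqrt{2V_h+1}$ and $\mathcal N=k^2|q|^2+|q'|^2$. Since $|k'|\le\kappa$, the equation gives $\mathcal N'\le(2\sqrt{2V_h}+C)\mathcal N$. Hence $|q|\le Ce^{\Phi+C_1z}$.

Variation of constants gives

$$Y=\alpha p+2p(z)\int_0^zqF+2q(z)\int_z^\infty pF .$$

The last two terms are bounded by the integral in (10), because its weight is increasing. No multiple of $q$ can be added, since $Y$ is bounded. The initial data of $p$ and $q$ are orthonormal, so $|\alpha|\le|Y(0)|+|Y'(0)|$. This proves (10).

Now normalize the eigenfunctions by $\sup_z\|w_h(\cdot,z)\|_{L^2(\mathbb R^2)}=1$. Expand $u$ and $v$ in transverse oscillator modes. A coefficient of transverse energy $e_\perp$ satisfies the above equation with $E=\mu\pm\lambda_h-e_\perp$. The forcing obeys

$$|F(z)|\le C\sup_{x,y}|\phi_h|^2\,\|w_h(\cdot,z)\|_{L^2(\mathbb R^2)} .$$

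Let $y(z)$ be the transverse norm of the part of $w_h$ with $e_\perp\ge\Lambda$. Kato's inequality gives $-\frac12y''+(\Lambda-C)y\le C$, so $y\le C/\Lambda$ for large $\Lambda$. Each individual coefficient is bounded in $C^2$ on compact intervals. Therefore $w_h(\cdot,z)$ converges in $L^2(\mathbb R^2)$, locally uniformly in $z$, to a solution $w_0$ of $\mathcal Lw_0=\lambda_0\sigma w_0$.

Suppose that $w_0=0$. The initial data of each coefficient then tend to zero. So does the integral in (10), by (5) and dominated convergence. Thus every coefficient tends to zero uniformly on the whole line. Together with $y\le C/\Lambda$, this contradicts the normalization.

Hence $w_0\neq0$. Its transverse norm $y_0$ is bounded and satisfies $-\frac12y_0''+(V_0-C)y_0\le0$. It therefore decays exponentially, and $w_0$ is an $L^2$ eigenfunction. ∎

*Proof of Theorem 2.* Zero is a frequency of the basic channel, so by hypothesis it is not a $u$-level there. Hence $\mu_0$ is not a level in $X$, and Lemma 1 applies.

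Suppose that nonreal eigenvalues $\lambda_h$ exist along a sequence $(h,\mu)\to(0,\mu_0)$. Take eigenfunctions lying in single channels, now with $\|w_h\|=1$. Since $\lambda_h$ is nonreal,

$$\langle w_h,\sigma w_h\rangle=\langle w_h,\mathcal L_hw_h\rangle=0 .$$

It follows that $\langle w_h,H_hw_h\rangle\le C$. This bounds both $\lambda_h=\langle\sigma w_h,\mathcal L_hw_h\rangle$ and $l$. We may thus fix the channel and assume that $\lambda_h\to\lambda_0$. By Lemma 3, $\lambda_0$ is a single-well frequency, so it is real and is not an anomalous level.

By (S1), $\chi w_h\to w_0$ in $L^2$, where $\mathcal Lw_0=\lambda_0\sigma w_0$ and possibly $w_0=0$. By (S2), $\eta u_h\to0$ unless $\lambda_0$ is a $u$-level, and $\eta v_h\to0$ unless it is a $v$-level. Moreover,

$$0=\langle w_0,\sigma w_0\rangle+\|\eta u_h\|^2-\|\eta v_h\|^2+o(1). \tag{11}$$

If $\lambda_0>\lambda_c$, it is not a $v$-level. Then (9) and (11) force $w_0=0$ and $\eta w_h\to0$, contradicting $\|w_h\|=1$. The case $\lambda_0<\lambda_c$ is symmetric.

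If $\lambda_0=\lambda_c$, it is a level of neither kind. Then $w_h\to w_0\ne0$ and $\langle w_0,\sigma w_0\rangle=0$. By Lemma 2, the channel is basic and $w_0$ is a multiple of $(f,-f)$.

To exclude this last possibility, put $a=u_h+v_h$ and $b=u_h-v_h$. With $L_\pm^h$ the lattice versions of (2), we have $L_+^ha=\lambda_hb$ and $L_-^hb=\lambda_ha$. Let $\xi_h=(L_+^h)^{-1}f_h$. Since $L_-^hf_h=0$,

$$\lambda_h^2\langle\xi_h,b\rangle=\lambda_h\langle f_h,a\rangle=\langle f_h,L_-^hb\rangle=0 .$$

The uniform inverse bound in Lemma 1 gives $\xi_h\to L_+^{-1}f$, while $b$ tends to a nonzero multiple of $f$. Hence $\langle L_+^{-1}f,f\rangle=0$, contradicting $L_+>0$. ∎

*Proof of Theorem 1.* In each case the host band converges to $\mu_0$, so it only remains to verify the hypothesis of Theorem 2. Write $u$-levels as $\lambda_c+\tau$ and $v$-levels as $\lambda_c-\tau$. A level is anomalous exactly when $\tau\le0$. For charge one, the oscillator spectrum gives

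$$\tau=i+j\kappa-\delta,\qquad j=0,1,2,\dots,\qquad i=i_0,\,i_0+2,\dots \tag{12}$$

Here $i_0=0$ for both components when $l=0,1$. When $l\ge2$, $i_0=l$ for $u$ and $i_0=l-2$ for $v$. The five levels with $i=j=0$ are $\lambda=\lambda_c+t\delta$, with

$$(l,t)=(0,\pm1),\quad(1,\pm1),\quad(2,1). \tag{13}$$

**Case (a).** Here $\delta=(n-1)\kappa-1$, and $\kappa$ ranges over $I=(1/(n-1),\infty)$. For each level $\lambda(\kappa)$, the operators $\mathcal L-\lambda(\kappa)\sigma$ form an analytic Fredholm family of index zero on $I$. Such a family is either nowhere invertible or invertible outside a discrete set. We therefore need only one point of invertibility for each level that can be anomalous.

For the levels (13), the matrices (8) are nonsingular, since $\det M_0=-t^2$, $\det M_1=-t(t+\frac12)$ and $M_2(1)=2$. These operators are thus invertible for all small $\delta>0$.

Any other level that can be anomalous has $j<n-1$. Its $\tau$ then has a simple zero at

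$$\kappa_*=\frac{i+1}{n-1-j}\in I .$$

The algebraic multiplicity of $\lambda_c$ as an eigenvalue of $\sigma\mathcal L$ does not depend on $\kappa$:

- It is $0$ for $l\ge2$.
- It is $1$ for $l=1$, because $\langle K,\sigma K\rangle\ne0$.
- It is $2$ for $l=0$, because $\langle f,L_+^{-1}f\rangle\ne0$ ends the Jordan chain at length two.

By continuity of the Riesz projection, no other frequency lies near $\lambda_c$ when $\kappa$ is near $\kappa_*$. Hence $\mathcal L-\lambda(\kappa)\sigma$ is invertible in a punctured neighborhood of $\kappa_*$.

Let $\mathcal E_n$ be the set of $\kappa$ at which some anomalous level is a frequency. On a bounded range of $\kappa$, only finitely many levels are anomalous. Near the left endpoint of $I$, only those in (13) are. Thus $\mathcal E_n$ is finite in every bounded interval.

**Case (b).** Here $\delta=1$ and $\kappa\ge2$. The anomalous levels are those in (13), together with $\lambda=0$ for $l=3$. The latter is not a frequency, by Lemma 2. For the others, write

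$$\mathcal L-(\lambda_c+t)\sigma=B_t+f^2\begin{pmatrix}2&1\\1&2\end{pmatrix}.$$

The diagonal operator $B_t$ has eigenvalues $\tau-t$ in the $u$ component and $\tau+t$ in the $v$ component. The second term is strictly positive on nonzero vectors.

For $(l,t)=(2,1)$, Eq. (12) gives $B_t\ge0$, so the sum is invertible. In the other four cases $B_t$ has exactly one negative eigenvalue. The sum then has at most one nonpositive eigenvalue, and it suffices to show that its lowest eigenvalue is not zero.

For $l=0$, take $u-v=f$ and $u+v=\epsilon tf$. The quadratic form equals $\frac12\epsilon^2\langle f,L_+f\rangle-\epsilon\|f\|^2$, which is negative for small $\epsilon>0$.

For $(l,t)=(1,1)$, we have $\langle K,(\mathcal L-2\sigma)K\rangle=-\langle K,\sigma K\rangle<0$.

For $(l,t)=(1,-1)$, the operator is $\mathcal L$ itself. Suppose that its lowest eigenvalue is zero. By Perron–Frobenius the eigenvector is $(U,-W)$ with $U,W>0$. Equation (7) and $A_2=A_0+2/r^2$ give

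$$(A_0+2f^2)(W-U)=2U/r^2 .$$

Since $\mathcal L\ge0$, we have $A_0+f^2\ge0$. Testing with the positive part of $U-W$ shows that $W\ge U$, and clearly $W\not\equiv U$. On the other hand, applying $D$ to the stationary equation shows that $\mathcal L(D\phi_0,D\bar\phi_0)$ has radial form $-(rf,rf)$. This vector must be orthogonal to the kernel, so $\int rf\,(W-U)=0$. This is a contradiction.

**Case (c).** Again $\delta=1$, and now $\tau=n_x+\gamma n_y+j\kappa-1$, with $n_x,n_y\ge0$ having the parities of the channel.

Outside the basic channel $\tau\ge0$. The only possible anomalous level there is $\lambda=0$, which is not a frequency by Lemma 2.

In the basic channel, the lowest value of $\tau$ is $-1$ and all others are at least $1$. The anomalous levels are therefore $\lambda=\pm1$, and each $B_{\pm1}$ has exactly one negative eigenvalue. The argument given for $l=0$ in case (b) applies unchanged. ∎

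## Conclusion

We have proved that repulsive BECs in deep 1D optical lattices support continuous families of spectrally stable 3D embedded solitons. Each family covers its whole host band and extends beyond both edges, so the transition from gap soliton to embedded soliton occurs without loss of stability.

Case (a) with $n=2$ and case (b) are the deep-lattice forms of the vortex families computed in Ref. [5]. Case (a) extends them to all higher axial bands, with a nonlinear shift $(n-1)\kappa-1$ that can be arbitrarily large. Case (c) shows that mirror symmetry suffices and that no vortex is needed. It does not contradict the instability reported in Ref. [5], which concerns a different band.

The threshold $s_0$ is not explicit, so the theorems do not certify the particular depth $s=15$. They exclude every exponentially growing Bogoliubov mode, but make no claim of nonlinear stability for infinite times.
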